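# Exact crossover of the local density of states and conductance between the chiral and standard classes of a single-channel wire

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distribution of the local density of states (LDOS) of a long closed wire with random-mass disorder is obtained exactly for all values of the energy, absorption and dimerization. For open and semiopen wires of any length, the distributions of the conductance and of the LDOS are expressed through one scalar continued fraction. At small energy $\varepsilon$, the decay rates that govern the conductance moments are found to all orders in $1/|\ln\varepsilon|$. They reveal a second crossover length, of order $|\ln\varepsilon|^3$ mean free paths, on which the Fano factor passes from its chiral value $1/3$ to its standard value $3/4$. These results replace the separation ansatz of Ryu, Mudry and Furusaki.

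## I. Introduction

A chain with random nearest-neighbor hopping is critical at the band center [1]. A nonzero dimensionless energy $\varepsilon$ removes the constraint that chiral symmetry places on scattering, and the chain becomes an ordinary Anderson insulator. Two lengths are known to diverge as $\varepsilon\to0$. In units of the mean free path $\ell$, they are the typical localization length, of order $|\ln\varepsilon|$, and the average one, of order $\ln^2\varepsilon$ [2,3].

Ryu, Mudry and Furusaki (RMF) asked how entire distributions evolve between these two symmetry classes [4]. They computed the LDOS distribution in the chiral class, complementing the results for the standard class [5,6]. In between, they assumed that the modulus and phase of the reflection coefficient are independent. Comparison with the method of Schomerus and Titov [7] showed them that this ansatz gives the first cumulant of the logarithm of the conductance correctly, but not the higher ones.

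Later work has treated parts of the problem. The growth rates of the cumulants in an infinitely long wire were studied in Refs. [8,9]. The stationary reflection law is known at purely imaginary energy, for any number of channels [10]. Kasturirangan, Kamenev and Burnell studied the conductance at finite length $L$ numerically, and found that the bulk of its distribution is governed by $L/(\ell\ln^2\varepsilon)$ [11]. None of these works gives the exact crossover distribution of the LDOS or of the conductance.

Our first goal is the closed wire with absorption. We solve the stationary Fokker–Planck equation along the whole crossover line of Ref. [4]. This gives the LDOS distribution, Eq. (4.2), and its tails, Eq. (4.3). The trial function comes from Marklof, Tourigny and Wołowski, who found it as the invariant density of a different, discrete problem, a continued fraction with gamma-distributed coefficients [12]. Fyodorov has obtained an analogous stationary law for the white-noise Schrödinger operator [13]. The splitting of the drift and the contraction argument in Sec. III have counterparts in his work.

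Our second goal is the wire of finite length. We solve it by a continued fraction, Eqs. (5.5)–(5.8), throughout the three-dimensional parameter space of Ref. [4]. We then show that the crossover is not complete at $L\sim\ell\ln^2\varepsilon$. The well-conducting samples, which dominate the moments of the conductance, keep their chiral statistics until $L\sim\ell|\ln\varepsilon|^3$. The scaling function on that length is Eq. (6.5).

Section II fixes the notation. Sections III and IV treat the absorbing wire, and Secs. V and VI the wire of finite length. Two proofs are given in the appendices.

## II. Model

We use the Hamiltonian of Ref. [4],

$$
H=-i\sigma_3\frac{d}{dy}-v_0(y)-\sigma_1v_1(y)-\sigma_2v_2(y).
\tag{2.1}
$$

The $v_i$ are independent Gaussian white noises with covariance $2g_i\delta(y-y')$. Only $v_2$ may have a nonzero mean, the dimerization $\Delta$. With $g_+=g_1+g_2$ and $\ell=1/(2g_+)$, the dimensionless parameters are

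$$
t=\frac L\ell,\qquad \varepsilon+i\omega=\frac E{g_+},\qquad
\zeta=\frac{g_1-g_2}{g_+},\qquad \zeta_0=\frac{g_0}{g_+},\qquad \mu=\Delta\ell .
$$

The crossover considered by RMF runs along the random-mass line

$$
\zeta=-1,\qquad \zeta_0=0,\qquad 0<\varepsilon<\infty .
\tag{2.2}
$$

As functions of $t$, the integrals $B_0,B_1,W$ of $v_0,v_1,v_2$ are Brownian motions with variances $\zeta_0t$, $(1+\zeta)t/2$ and $(1-\zeta)t/2$. The drift of $W$ is $\mu$. All stochastic equations are in the Stratonovich sense.

At real energy, write the right- and left-moving amplitudes as $\Psi_1\pm i\Psi_2$. The equation for $\Psi=(\Psi_1,\Psi_2)$ is then real. Setting $\Psi=\|\Psi\|\,\mathbf e_\phi$ with $\mathbf e_\phi=(\cos\frac\phi2,\sin\frac\phi2)$, it reads

$$
\begin{aligned}
d\phi&=\varepsilon\,dt+2\,dB_0-2\sin\phi\,dW+2\cos\phi\,dB_1,\\
d\ln\|\Psi\|&=\cos\phi\,dW+\sin\phi\,dB_1 .
\end{aligned}
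\tag{2.3}
$$

The transfer matrix $M_t\in SL(2,\mathbb R)$ has singular values $e^{\pm x}$, and the conductance is $g=\operatorname{sech}^2x$.

On the line (2.2), and for any absorption $\omega\ge0$, the reflection coefficient $r=\sqrt R\,e^{i\phi}$ obeys

$$
dr=-kr\,dt-(1-r^2)\,dW,\qquad k:=\omega-i\varepsilon .
\tag{2.4}
$$

The mesoscopic LDOS, in units of its clean value, is [4,6]

$$
\nu=\operatorname{Re}\frac{1+r_Lr_R}{1-r_Lr_R}.
\tag{2.5}
$$

Here $r_R$ and $r_L$ describe the segments to the right and left of the observation point. They are independent. The first obeys Eq. (2.4), and the second obeys it with $\mu\to-\mu$.

## III. Reflection from a wire with absorption

### A. Crossover regime

Let $\varepsilon,\omega>0$ and $\mu\in\mathbb R$. We show that, for every initial value $|r|\le1$, the law of $(R,\phi)$ converges as $t\to\infty$ to the density

$$
P(R,\phi)=\frac{\omega}{\varepsilon|K_\mu(k/2)|^2(1-R)^2}\,
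\frac{(1+Y)^{\mu-1}}{(1-Y)^{\mu+1}}
\exp\left\{-\frac{\omega}{2(1-R)}\left[\frac{|1+r|^2}{1-Y}+\frac{|1-r|^2}{1+Y}\right]\right\}
\tag{3.1}
$$

for $|Y|<1$, and zero otherwise. Here $K_\mu$ is the modified Bessel function and

$$
Y=-\frac{2\omega\operatorname{Im}r}{\varepsilon(1-R)} .
$$

*Change of variables.* The variable $z=(1-r)/(1+r)$ obeys $dz=\frac k2(1-z^2)dt+2z\,dW$. Write $k=|k|e^{-i\beta}$ with $0<\beta<\pi/2$, put $c=\cos2\beta$, and introduce real coordinates by

$$
z=p\,e^{-i\beta}+q\,e^{i\beta}.
$$

Since $e^{-3i\beta}=2c\,e^{-i\beta}-e^{i\beta}$,

$$
dp=\frac{|k|}2(1-2cp^2-2pq)\,dt+2p\,dW,\qquad
dq=\frac{|k|}2(p^2-q^2)\,dt+2q\,dW .
\tag{3.2}
$$

Equation (2.4) gives $d(1-R)=2\omega R\,dt+2(1-R)\operatorname{Re}r\,dW$. Hence $R<1$ for all $t>0$, and $p,q$ stay finite. Each equation in (3.2) consists of a multiple of its own variable plus a nonnegative source. By variation of constants, the process never leaves the quadrant $p,q>0$ if it starts there.

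*Stationarity.* In this quadrant set $u=\ln p$, $v=\ln q$, and

$$
T=\frac1p+\frac{|z|^2}{q}=\frac1p+2cp+q+\frac{p^2}q,\qquad
S=\frac{|k|}4T+\mu(u-v).
\tag{3.3}
$$

We have $\partial_uT=-1/p+2cp+2p^2/q$ and $\partial_vT=q-p^2/q$. With $B=W-\mu t$, Eq. (3.2) therefore becomes

$$
d\binom uv=\left[-2(\partial_uS+\partial_vS)\binom11+2\binom{-\partial_vS}{\partial_uS}\right]dt+2\binom11dB .
$$

For the density $e^{-S}$, the diffusion current cancels the current due to the first drift term. The remaining current is $2(\partial_v,-\partial_u)e^{-S}$, which has zero divergence. Thus $e^{-S}$ solves the stationary Fokker–Planck equation. For a nonexploding diffusion with smooth coefficients, a probability density that solves this equation is invariant (Echeverría's theorem [14]).

*Normalization.* Integrating over $u$ at fixed $v-u=2\eta$ gives

$$
\int e^{-S}du\,dv=4\int_{-\infty}^\infty d\eta\,e^{2\mu\eta}
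K_0\!\left(\tfrac{|k|}2\sqrt{2c+2\cosh2\eta}\right)=4|K_\mu(k/2)|^2 .
\tag{3.4}
$$

The last step is the product formula

$$
K_\mu(a)K_\mu(b)=\int_{-\infty}^\infty d\eta\,e^{2\mu\eta}K_0\!\left(\sqrt{a^2+b^2+2ab\cosh2\eta}\right)
$$

at $a=\bar b=k/2$. Finally,

$$
Y=\frac{q-p}{q+p},\qquad du\,dv=\frac{4\omega}{\varepsilon}\,\frac{dR\,d\phi}{(1-R)^2(1-Y^2)},
$$

which converts the normalized $e^{-S}$ into Eq. (3.1).

*Convergence.* Let $r_1,r_2$ be two solutions driven by the same noise. The terms of Eq. (2.4) that contain $\varepsilon$ or $W$ generate automorphisms of the unit disk, so only $\omega$ contributes to

$$
\frac{d}{dt}\ln\frac{|r_1-r_2|^2}{(1-R_1)(1-R_2)}
=-\omega\sum_{i=1,2}\frac{1+R_i}{1-R_i}\le-2\omega .
$$

Taking $r_2$ stationary completes the proof.

The support of Eq. (3.1) is the lens $2\omega|\operatorname{Im}r|\le\varepsilon(1-R)$, with corners at $r=\pm1$. This is not a product set in $(R,\phi)$. Modulus and phase are therefore dependent at every point of the line (2.2).

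### B. Chiral and standard symmetry classes

As $\varepsilon\to0$, we have $z=p+q$ and $T=z+1/z+z'+1/z'$ with $z'=zp/q$. Then $z$ is independent of $z'$ and has density proportional to $z^{\mu-1}e^{-\omega(z+1/z)/4}$. At $\mu=0$ this is the chiral law of Ref. [4].

As $\varepsilon\to\infty$, we have $Y\to0$ and $\varepsilon|K_\mu(k/2)|^2\to\pi e^{-\omega}$. The phase becomes uniform, and $R$ acquires the Pradhan–Kumar density [15], $2\omega(1-R)^{-2}e^{-2\omega R/(1-R)}$.

## IV. Probability distribution of the LDOS in a closed wire

### A. Density

We take both segments infinitely long. In the variables of Sec. III, Eq. (2.5) is

$$
\nu=\operatorname{Re}\frac{1+z_Lz_R}{z_L+z_R}.
$$

With $z=e^{\xi+i\theta}$ and $|\theta|<\beta$, the stationary density with respect to $d\xi\,d\theta$ is

$$
f_\mu(\xi,\theta)=\frac{\sin2\beta}{4|K_\mu(k/2)|^2}\,
\frac{\sin^{\mu-1}(\beta+\theta)}{\sin^{\mu+1}(\beta-\theta)}
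\exp\left\{-\frac{|k|\sin2\beta}{4}\left[\frac{e^{-\xi}}{\sin(\beta-\theta)}+\frac{e^{\xi}}{\sin(\beta+\theta)}\right]\right\}.
\tag{4.1}
$$

Put $\xi_{R}=\eta+\delta$ and $\xi_L=\eta-\delta$. Then $\nu=(a_+e^\eta+a_-e^{-\eta})/(2N)$, where

$$
a_\pm=e^{\mp\delta}\cos\theta_R+e^{\pm\delta}\cos\theta_L,\qquad
N=\cosh2\delta+\cos(\theta_R-\theta_L).
$$

For given $\nu$, the solutions are $e^{\eta_\pm}=(N\nu\pm Q)/a_+$ with $Q=\sqrt{N^2\nu^2-a_+a_-}$. At both of them $|\partial\nu/\partial\eta|=Q/N$. The exact distribution of the LDOS is therefore

$$
P(\nu)=\int_{-\beta}^{\beta}\!d\theta_L\int_{-\beta}^{\beta}\!d\theta_R\int_{Q^2>0}\!d\delta\;
\frac NQ\sum_\pm f_\mu(\eta_\pm+\delta,\theta_R)\,f_{-\mu}(\eta_\pm-\delta,\theta_L).
\tag{4.2}
$$

It holds for all $\varepsilon,\omega>0$ and all $\mu$. By Sec. III B, it converges weakly to the chiral and standard distributions at the two ends of the line (2.2).

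### B. Tails

Appendix A derives the exact tail exponents. For every $\mu$,

$$
\lim_{\nu_0\to\infty}\frac{\ln\operatorname{Prob}(\nu>\nu_0)}{\nu_0}=-\gamma,\qquad
\lim_{\nu_0\to0}\nu_0\ln\operatorname{Prob}(\nu<\nu_0)=-\omega,
\tag{4.3}
$$

where

$$
\gamma=\begin{cases}
\omega+\varepsilon^2/\omega, & \varepsilon\le\omega/\sqrt3,\\[1ex]
\dfrac{4\varepsilon\omega}{\varepsilon+\sqrt{\varepsilon^2+\omega^2}}, & \varepsilon\ge\omega/\sqrt3 .
\end{cases}
\tag{4.4}
$$

The rate $\gamma$ grows from $\omega$ to $2\omega$, and its second derivative jumps at $\varepsilon=\omega/\sqrt3$.

This part of the crossover takes place at $\varepsilon\sim\omega$, however weak the absorption. The separation ansatz has no such scale. Its distribution of $R$ depends on $\varepsilon$ only through $\alpha=\langle\cos2\phi\rangle\simeq1-2/|\ln\varepsilon|$, computed at $\omega=0$ [4].

## V. Open and semiopen wires of finite length

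From now on $\omega=\mu=0$. In this section $\zeta$, $\zeta_0$ and $\varepsilon$ are arbitrary.

### A. Transfer operator

For real $s$, let $j=-\frac12+is$ and $J=j(j+1)=-\frac14-s^2$. Consider the semigroup

$$
(e^{t\mathcal L}f)(\phi)=\big\langle\|M_t\mathbf e_\phi\|^{2j}f(\phi_t)\big\rangle ,
\tag{5.1}
$$

where $\phi_t$ solves Eq. (2.3) with initial value $\phi$. Operators of this kind underlie Refs. [7,9], where their leading eigenvalue near $j=0$ yields the cumulants. Here we need the whole semigroup on the line $\operatorname{Re}j=-\frac12$.

Because $\partial\phi_t/\partial\phi=\|M_t\mathbf e_\phi\|^{-2}$, Eq. (5.1) is an average of unitary operators on $L^2(d\phi/2\pi)$, and hence a contraction. It preserves smooth functions, since $\|M_t\|$ has finite moments of all orders. Smooth functions, and therefore trigonometric polynomials, form a core for its generator. By Eq. (2.3),

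$$
\mathcal L=\varepsilon\partial_\phi+2\zeta_0\partial_\phi^2+\frac{1-\zeta}4A^2+\frac{1+\zeta}4\tilde A^2,
\tag{5.2}
$$

where

$$
A=-2\sin\phi\,\partial_\phi+2j\cos\phi,\qquad \tilde A=2\cos\phi\,\partial_\phi+2j\sin\phi
$$

are skew-symmetric.

We have $\|M_t\mathbf e_\phi\|^2=\cosh2x+\sinh2x\cos(\phi-\phi_*)$ for some $\phi_*$. Laplace's integral for the Legendre function then gives

$$
Z(s,t):=\big\langle P_{-1/2+is}(\cosh2x)\big\rangle=(1,e^{t\mathcal L}1),
\tag{5.3}
$$

where $(\cdot,\cdot)$ is the scalar product. The same integral shows that $|Z(s,t)|\le Z(0,t)$.

### B. Continued fraction

On $e_m=e^{im\phi}$,

$$
Ae_m=(j-m)e_{m+1}+(j+m)e_{m-1},\qquad
\tilde Ae_m=-i(j-m)e_{m+1}+i(j+m)e_{m-1}.
$$

Thus $\mathcal L$ couples $m$ only to $m$ and $m\pm2$. For $\lambda>0$, the Fourier coefficients of $u=(\lambda-\mathcal L)^{-1}1$ vanish at odd $m$ and satisfy

$$
d_mu_m+\frac\zeta2\Big[(j-m+2)(j-m+1)u_{m-2}+(j+m+2)(j+m+1)u_{m+2}\Big]=\delta_{m0},
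\tag{5.4}
$$

with $d_m=\lambda-J+(1+2\zeta_0)m^2-i\varepsilon m$. We eliminate the modes from the outside inward, as is usual for such recursions [16]. Define

$$
D_m=d_m-\frac{b_m}{D_{m+2}},\qquad
b_m=\frac{\zeta^2}4\,[J-m(m+1)]\,[J-(m+1)(m+2)] .
\tag{5.5}
$$

Then, for even $m\ge2$ and with $D_{-m}=\overline{D_m}$,

$$
u_0=\frac1{\lambda-J-2\operatorname{Re}(b_0/D_2)},\qquad
u_{\pm m}=-\frac{\zeta(j-m+2)(j-m+1)}{2D_{\pm m}}\,u_{\pm(m-2)} .
\tag{5.6}
$$

These formulas stand for the limit of the truncations $D_{m_*}=d_{m_*}$ as $m_*\to\infty$. Each truncation is the compression of $\mathcal L$ to $|m|\le m_*$. It is dissipative, so no denominator vanishes. On any given trigonometric polynomial it agrees with $\mathcal L$ once $m_*$ is large. By the Trotter–Kato theorem [17], convergence of generators of contraction semigroups on a core implies strong convergence of their resolvents. The truncated solutions therefore converge to $u$ in $L^2$.

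### C. Conductance and LDOS

For $n>\frac12$, the Mehler–Fock transform of $g^n$ is [18]

$$
\int_1^\infty\left(\frac2{1+y}\right)^nP_{-1/2+is}(y)\,dy=\frac{2|\Gamma(n-\frac12+is)|^2}{\Gamma(n)^2}.
$$

Inverting it and averaging gives

$$
\begin{gathered}
\langle g^n\rangle=\int_0^\infty ds\,w_n(s)Z(s,t),\qquad
\int_0^\infty dt\,e^{-\lambda t}Z(s,t)=u_0,\\
w_n(s)=2s\tanh(\pi s)\,\frac{|\Gamma(n-\frac12+is)|^2}{\Gamma(n)^2}.
\end{gathered}
\tag{5.7}
$$

Since $0\le g\le1$, these moments determine the conductance distribution at every length.

In a semiopen wire $|r_R|=1$, and Eq. (2.5) becomes $\nu=(1-R_L)/|1-r_Lr_R|^2$. This is the intensity of the scattering state at the observation point divided by its intensity in the lead. Orient the wire toward the lead, which does not change the law of the disorder. Then $\nu=\|M_t\mathbf e_\phi\|^{-2}$, where $t\ell$ is the distance to the lead, and $\phi$ is fixed by the closed segment independently of $M_t$.

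Suppose that $\phi$ has a square-integrable density $\Phi$, such as the stationary density given in Ref. [4] for the line (2.2). Then

$$
\int_0^\infty dt\,e^{-\lambda t}\big\langle\nu^{1/2-is}\big\rangle
=\sum_{m\ \rm even}u_m\int_0^{2\pi}d\phi\,e^{im\phi}\Phi(\phi).
\tag{5.8}
$$

The average on the left is the Fourier transform in $\ln\nu$ of the finite measure $\nu^{1/2}P(\nu)d\nu$. It therefore determines the LDOS distribution.

In each of the standard limits $\zeta=0$, $\zeta_0\to\infty$ and $|\varepsilon|\to\infty$, only $u_0=1/(\lambda-J)$ survives. Equations (5.7) and (5.8) then reduce to Abrikosov's solution [19] and to the log-normal LDOS [5,6].

## VI. Conductance near the band center

We return to the line (2.2) and let $\Lambda=\ln(1/\varepsilon)\to\infty$.

### A. Decay rates

Let $\kappa(s)$ be the smallest positive root of

$$
\kappa=2\operatorname{Im}\left[\left(\frac4\varepsilon\right)^{i\kappa}\Theta(\kappa)\right],\qquad
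\Theta(\kappa)=\frac{\Gamma(1+i\kappa)^2}{\Gamma(\frac12+is+\frac{i\kappa}2)\,\Gamma(\frac12-is+\frac{i\kappa}2)} .
\tag{6.1}
$$

Appendix B proves that, for each fixed real $s$ and uniformly in $t\ge0$,

$$
Z(s,t)=\frac{\rho(s)+o(1)}{\Lambda}\,e^{\lambda_0(s)t}+O\big(e^{-\pi^2t/\Lambda^2}\big),
\tag{6.2}
$$

where

$$
\lambda_0(s)=-\frac{\kappa(s)^2}2+O(\varepsilon),\qquad
\rho(s)=\left|\frac{\Gamma(\frac14+\frac{is}2)}{\Gamma(\frac34+\frac{is}2)}\right|^2 .
\tag{6.3}
$$

The error in $\lambda_0$ is smaller than every power of $1/\Lambda$.

To expand Eq. (6.1), let $\psi$ be the digamma function and $\gamma_E$ Euler's constant. Then

$$
|\Theta|=\frac{\cosh\pi s}\pi+O(\kappa^2),\qquad
\arg\Theta=-\kappa\left[2\gamma_E+\operatorname{Re}\psi(\tfrac12+is)\right]+O(\kappa^3).
$$

At the first root, the phase $\kappa\ln(4/\varepsilon)+\arg\Theta$ equals $\pi-\pi\kappa/(2\cosh\pi s)+O(\kappa^3)$. Consequently,

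$$
\begin{gathered}
\lambda_0(s)=-\frac{\pi^2}{2[\Lambda_0-\chi(s)]^2}+O(\Lambda^{-5}),\qquad
\Lambda_0=\ln\frac{16}\varepsilon-\gamma_E+\frac\pi2,\\
\chi(s)=\operatorname{Re}\psi(\tfrac12+is)-\psi(\tfrac12)+\frac\pi2\left(1-\frac1{\cosh\pi s}\right).
\end{gathered}
\tag{6.4}
$$

The function $\chi$ vanishes quadratically at $s=0$, increases for $s>0$, and behaves as $\ln s+\text{const}$ at large $s$.

### B. Second crossover

By Eq. (6.4),

$$
\lambda_0(s)=-\frac{\pi^2}{2\Lambda_0^2}-\frac{\pi^2\chi(s)}{\Lambda^3}+O(\Lambda^{-4}).
$$

The decay rates thus depend on $s$ only at order $\Lambda^{-3}$.

Let $\varepsilon\to0$ with $t\ge\Lambda^2\ln\Lambda$ and $\pi^2t/\Lambda^3\to\tau\in[0,\infty)$. The remainder in Eq. (6.2) is then negligible compared with the first term. The bound $|Z(s,t)|\le Z(0,t)$ justifies dominated convergence in Eq. (5.7). For every $n>\frac12$ we obtain

$$
\Lambda\,e^{\pi^2t/(2\Lambda_0^2)}\,\langle g^n\rangle\;\longrightarrow\;
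\mathcal F_n(\tau)=\int_0^\infty ds\,w_n(s)\,\rho(s)\,e^{-\tau\chi(s)} .
\tag{6.5}
$$

For comparison, the ansatz of Ref. [4] has the decay rate $(1-\alpha)^2/[4(1+\alpha)]\simeq1/(2\Lambda^2)$. This is too small by a factor $\pi^2$.

*Chiral end.* Equation (B5) below states that $\rho(s)=2\int_{-\infty}^\infty P_{-1/2+is}(\cosh2x)\,dx$. It follows that

$$
\mathcal F_n(0)=2\int_{-\infty}^\infty\operatorname{sech}^{2n}x\,dx .
$$

The ratios of these moments are those of a long wire at $\varepsilon=0$, where $x=|W|$. They persist for $\Lambda^2\ln\Lambda\le t\ll\Lambda^3$, although the moments already decay exponentially there.

*Standard end.* As $\tau\to\infty$, the integral concentrates at $s=0$ and

$$
\mathcal F_n(\tau)\propto\tau^{-3/2}\,\frac{\Gamma(n-\frac12)^2}{\Gamma(n)^2}.
$$

A long wire in the standard class, where $Z=e^{Jt}$, has the same power law and the same ratios. The Fano factor $\langle g(1-g)\rangle/\langle g\rangle$ tends to $1-\mathcal F_2/\mathcal F_1$. It therefore goes from $1/3$ at $\tau=0$ to $3/4$ as $\tau\to\infty$.

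*Nearly perfect transmission.* By Eq. (6.5), the distribution of $g$, weighted by $g$ and normalized, converges to a law with moments $\mathcal F_{n+1}/\mathcal F_1$. Its behavior near $g=1$ follows from large $n$. We use

$$
\frac{|\Gamma(n-\frac12+is)|^2}{\Gamma(n-\frac12)^2}=\prod_{l\ge0}\left[1+\frac{s^2}{(n-\frac12+l)^2}\right]^{-1}.
$$

The product is at most $(1+s^2/n)^{-1}$, and it tends to $e^{-s^2/n}$ as $n\to\infty$ at fixed $s^2/n$. Also $s\rho(s)e^{-\tau\chi(s)}\propto s^{-\tau}$ at large $s$. Dominated convergence gives, up to positive constants,

$$
\mathcal F_n(\tau)\sim\begin{cases}n^{-(1+\tau)/2},&0\le\tau<1,\\ n^{-1},&\tau>1.\end{cases}
\tag{6.6}
$$

By Karamata's Tauberian theorem, the limiting weight of $\{g>1-\delta\}$ scales as $\delta^{(1+\tau)/2}$ for $\tau<1$ and as $\delta$ for $\tau>1$. The exponent moves continuously away from its chiral value $1/2$. It reaches the standard value $1$ at the length $L=\ell|\ln\varepsilon|^3/\pi^2$ and stays there.

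## VII. Conclusion

The crossover problem of Ref. [4] can be solved without separating modulus and phase, in the closed, semiopen and open geometries. In the closed wire, the reflection coefficient has an explicit density supported on a lens, and the upper tail of the LDOS crosses over nonanalytically at $\varepsilon=\omega/\sqrt3$. In the open wire, a length of order $\ell|\ln\varepsilon|^3$ appears in addition to the two localization lengths. It controls the statistics of the samples that conduct well.

The continued fraction covers all three disorder parameters, but it leaves a Laplace inversion to be performed. The results of Secs. III, IV and VI are restricted to the random-mass line, and Eq. (6.5) is established for finite $\tau$.

## Appendix A: Tails of the LDOS distribution

The coordinates of $1/z$ are $\tilde p=q/|z|^2$ and $\tilde q=p/|z|^2$, so that $T=1/p+1/\tilde p$. Put $V=|k|(T_L+T_R)/4$. We first show that

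$$
\omega/V\le\nu\le V/\gamma .
\tag{A1}
$$

For any $z$ in the quadrant, $\operatorname{Re}(1/z)=h(q/p)/p$, where

$$
h(\varrho)=\frac{(1+\varrho)\cos\beta}{1+2c\varrho+\varrho^2}.
$$

With $b=1+\varrho$, one has $\cos\beta/h=b+4\sin^2\!\beta/b-4\sin^2\!\beta$. The minimum over $b\ge1$ lies at $b=\max(1,2\sin\beta)$. This gives $\sup h=|k|/\gamma$, with $\gamma$ as in Eq. (4.4). Using $1/(p+p')\le(1/p+1/p')/4$, we find

$$
\nu=\operatorname{Re}\frac1{z_L+z_R}+\operatorname{Re}\frac1{z_L^{-1}+z_R^{-1}}
\le\frac{|k|}\gamma\left[\frac1{p_L+p_R}+\frac1{\tilde p_L+\tilde p_R}\right]\le\frac V\gamma .
$$

For the lower bound, set $z_1=z_L+1/z_R$ and $z_2=z_R+1/z_L$. Then

$$
\nu=\operatorname{Re}\frac{z_1z_2}{z_1+z_2}=\frac{|z_1|^2\operatorname{Re}z_2+|z_2|^2\operatorname{Re}z_1}{|z_1+z_2|^2}.
$$

The Cauchy–Schwarz inequality bounds the denominator by $(\sum_i|z_i|^2/\operatorname{Re}z_i)(\sum_i\operatorname{Re}z_i)$. Hence

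$$
\frac1\nu\le\frac1{\operatorname{Re}z_1}+\frac1{\operatorname{Re}z_2}
\le\frac1{\cos\beta}\left[\frac1{p_L+\tilde p_R}+\frac1{p_R+\tilde p_L}\right]\le\frac V\omega .
$$

This proves Eq. (A1). By Eq. (3.4) with $k$ rescaled, $\langle e^{bV}\rangle$ is finite for every $b<1$. Markov's inequality and Eq. (A1) give the upper bounds in Eq. (4.3).

For the matching lower bounds, fix $\varrho,\eta>0$ and consider the box

$$
\delta\le p\le(1+\eta)\delta,\qquad \varrho\le q/p\le(1+\eta)\varrho .
$$

Its area in the variables $(u,v)$ does not depend on $\delta$, and $z\to1/z$ preserves this area. On the box and on its image, $T\le1/\delta+O(\delta)$ and $(q/p)^{\pm\mu}$ is bounded below. Each of the following events therefore has probability at least $\text{const}\times e^{-|k|/(2\delta)}$ as $\delta\to0$.

1. Both $z_L$ and $z_R$ lie in the box. Then $\nu\ge[h(\varrho)-O(\eta)]/(2\delta)$.
2. Both $z_L$ and $1/z_R$ lie in the box. Then $\nu=\operatorname{Re}z_1+O(\delta^3)\le2\delta(1+\eta)^2(1+\varrho)\cos\beta+O(\delta^3)$.

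Let $\delta\to0$ and then $\eta\to0$. Maximizing $h(\varrho)$ in the first case, and letting $\varrho\to0$ in the second, completes the proof of Eq. (4.3).

## Appendix B: The transfer operator at small energy

We prove Eqs. (6.2) and (6.3). Constants may depend on $s$. On the line (2.2), $\mathcal L=\varepsilon\partial_\phi+A^2/2$, and we may restrict it to $\pi$-periodic functions.

For $0<\phi<\pi$, set $\tan(\phi/2)=e^{2w}$ and $u(\phi)=(\sin\phi)^jF(w)$. Then $\|u\|^2=(2/\pi)\int|F|^2dw$, the operator $A$ acts as $-d/dw$, and the constant function $1$ corresponds to $F=(\cosh2w)^j$. With $a=-j$,

$$
\mathcal LF=\tfrac12F''+X_-(F'-2aF)+X_+(F'+2aF),\qquad X_\pm=\frac\varepsilon4e^{\pm2w}.
\tag{B1}
$$

We identify $u$ unitarily with $\hat F(\xi)=(2\Lambda/\pi)^{1/2}F(\Lambda\xi)\in L^2(\mathbb R)$. The picture of free diffusion between two distant walls is familiar from Refs. [2,3,8]. The estimates below make it precise for this operator.

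### 1. Compactness

Let $\varepsilon\to0$ along a sequence. Suppose that $\operatorname{Re}\sigma\ge-\pi^2$, and that $u$ and $f=(\sigma-\Lambda^2\mathcal L)u$ are bounded in norm. We compute with smooth $u$; the estimates extend to the domain of $\mathcal L$ by closure. First,

$$
\operatorname{Re}(u,f)=\operatorname{Re}\sigma\,\|u\|^2+\tfrac12\Lambda^2\|Au\|^2 .
$$

Thus $\|Au\|=O(1/\Lambda)$ and $|\operatorname{Re}\sigma|\,\|u\|^2=O(1)$. In particular, $\hat F$ is bounded in $H^1(\mathbb R)$.

Next, define a real $\pi$-periodic function $m$ by $m(0)=0$ and

$$
m'(\phi)=\frac{\varepsilon}{\varepsilon^2+\sin^2\phi}-\frac1{\sqrt{1+\varepsilon^2}} .
$$

Both $m$ and $m'\sin\phi$ are bounded uniformly in $\varepsilon$. Integration by parts gives

$$
\operatorname{Re}(mu,f)=\operatorname{Re}\sigma\,(mu,u)
+\Lambda^2\left[\frac\varepsilon2(m'u,u)+\frac12(mAu,Au)-\operatorname{Re}(m'\sin\phi\;u,Au)\right].
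$$

It follows that $\varepsilon(m'u,u)=O(1/\Lambda)$. The mass of $|u|^2$ on $\{\sin\phi\le\varepsilon\}$ is therefore $O(1/\Lambda)$. Since $\sin\phi=\operatorname{sech}2w$, this set contains the region $|w|\ge(\Lambda+\ln2)/2$.

By Rellich's theorem, a subsequence of $\hat F$ converges in $L^2(\mathbb R)$ to some $\hat F_\infty\in H_0^1(I)$, where $I=(-\frac12,\frac12)$. The $H^1$ bound makes the convergence uniform. For a test function $h\in C_c^\infty(I)$, the terms containing $X_\pm$ are exponentially small in $\Lambda$, so

$$
(h,f)=\sigma(h,\hat F)-\tfrac12(h'',\hat F)+o(1).
\tag{B2}
$$

### 2. Spectral gap and residue

The Dirichlet eigenvalues of $\frac12d^2/d\xi^2$ on $I$ are $-\pi^2n^2/2$ with $n\ge1$. None lies in the closed connected set

$$
\Omega=\{\sigma:\ \operatorname{Re}\sigma\ge-\pi^2,\ |\sigma+\pi^2/2|\ge1\}.
$$

For small $\varepsilon$ we have $\|u\|\le C\|(\sigma-\Lambda^2\mathcal L)u\|$ uniformly on $\Omega$. Otherwise there would be a sequence with $\|u\|=1$ and $f\to0$. Then $\hat F_\infty\ne0$, and Eq. (B2) would force $\sigma$ to converge to a Dirichlet eigenvalue.

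The set $\Omega$ meets the resolvent set, and boundary points of a spectrum are approximate eigenvalues. Hence $\Omega$ lies in the resolvent set, with

$$
\|(\sigma-\Lambda^2\mathcal L)^{-1}\|\le C\qquad(\sigma\in\Omega).
\tag{B3}
$$

Now fix $\sigma\in\Omega$ and let $f$ converge weakly. By the compactness just shown and Eq. (B2), $(\sigma-\Lambda^2\mathcal L)^{-1}f$ converges strongly to the solution of the Dirichlet problem, extended by zero. The Dirichlet resolvent is compact, so this implies convergence of the resolvents in operator norm.

The spectral projection $\Pi$ for the disk $|\sigma+\pi^2/2|<1$ therefore converges in norm to the projection onto the ground state $\sqrt2\cos\pi\xi$ on $I$. It has rank one for small $\varepsilon$, and we denote its eigenvalue by $\Lambda^2\lambda_0$. Up to a phase, the normalized right eigenfunction converges to the ground state in $L^2$ and uniformly. So does the left eigenfunction, because $\mathcal L^\dagger$ differs from $\mathcal L$ only in the sign of $\varepsilon$.

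On the range of $1-\Pi$, the maximum principle extends Eq. (B3) to the whole half-plane $\operatorname{Re}\sigma\ge-\pi^2$. We now use the quantitative Gearhart–Prüss theorem [20]: if the generator of a contraction semigroup on a Hilbert space has resolvent bounded by $C$ on $\operatorname{Re}\sigma\ge-b$, then the semigroup has norm at most $C'e^{-bt}$, where $C'$ depends only on $b$ and $C$. It gives

$$
Z(s,t)=(1,\Pi1)\,e^{\lambda_0t}+O(e^{-\pi^2t/\Lambda^2}).
\tag{B4}
$$

Both eigenfunctions tend to $\sqrt2$ at $\xi=0$, and $(\cosh2w)^j$ is integrable. Dominated convergence and Euler's beta integral yield

$$
\Lambda\,(1,\Pi1)\to\frac4\pi\left|\int_{-\infty}^\infty(\cosh2w)^jdw\right|^2=\rho(s).
$$

This proves Eq. (6.2). Moreover, $P_j(\cosh2x)=(1,e^{xA}1)$, and $e^{xA}$ translates $F$. Integration over $x$ gives the identity used in Sec. VI B,

$$
\int_{-\infty}^\infty P_j(\cosh2x)\,dx=\frac2\pi\left|\int_{-\infty}^\infty(\cosh2w)^jdw\right|^2=\frac{\rho(s)}2 .
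\tag{B5}
$$

### 3. Position of the eigenvalue

Let $\kappa\simeq\pi/\Lambda$ be the root of Eq. (6.1), and put $b=i\kappa/2$ and $c_\pm=\Gamma(\pm2b)/\Gamma(a\pm b)$. If either $X_+$ or $X_-$ is dropped from Eq. (B1), the equation $\mathcal LF=-\kappa^2F/2$ reduces to Kummer's equation. In terms of the Kummer functions $M$ and $U$ [18], we choose the respective solutions

$$
\begin{aligned}
F_-&=X_-^{\,b}\,U(a+b,1+2b,X_-)=\sum_\pm c_\pm X_-^{\mp b}M(a\mp b,1\mp2b,X_-),\\
F_+&=\sum_\pm c_\pm(4/\varepsilon)^{\pm2b}X_+^{\pm b}M(a\pm b,1\pm2b,-X_+).
\end{aligned}
$$

Since $X_+X_-=(\varepsilon/4)^2$ and $c_\pm=O(\Lambda)$, these functions and their first two derivatives differ by $O(\varepsilon\Lambda)$ on $|w|\le1$. Join them there with a fixed smooth cutoff, so that $F=F_-$ for $w<-1$ and $F=F_+$ for $w>1$.

We must check that $F$ defines a smooth periodic function $u$. The large-argument expansions, which may be differentiated termwise, are

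$$
F_\pm\sim\mathcal N_\pm X_\pm^{-a}\sum_{l\ge0}\frac{(a+b)_l(a-b)_l}{l!}(\pm X_\pm)^{-l},
$$

with $\mathcal N_-=1$ and

$$
\mathcal N_+=\sum_\pm c_\pm\left(\frac4\varepsilon\right)^{\pm2b}\frac{\Gamma(1\pm2b)}{\Gamma(1-a\pm b)}
=\frac2\kappa\operatorname{Im}\left[\left(\frac4\varepsilon\right)^{i\kappa}\Theta(\kappa)\right].
$$

Equation (6.1) says exactly that $\mathcal N_+=1$.

Let $\varphi$ be the signed distance of $\phi$ from the nearest multiple of $\pi$. On the two sides of $\varphi=0$,

$$
\pm X_\pm=-\frac{\varepsilon}{4\tan(\varphi/2)},\qquad X_\pm|\sin\varphi|=\frac\varepsilon2\cos^2\frac\varphi2 .
$$

The two one-sided Taylor series of $u$ therefore coincide, and $u$ is smooth.

Both $F$ and $F'$ are $O(\Lambda)$ uniformly in $w$. The term dropped on each side carries the factor $\varepsilon e^{-2|w|}$. Together with the error from the cutoff, this gives

$$
\|(\mathcal L+\kappa^2/2)u\|=O(\varepsilon\Lambda).
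$$

The function $\kappa F(\Lambda\xi)$ is bounded and tends to $2\cos(\pi\xi)/\Gamma(a)$ on $I$. For $|w|>\Lambda/2$ it is $O(e^{-(|w|-\Lambda/2)})$. The overlap of $u$ with the normalized left eigenfunction $u_*$ is thus of order $\Lambda^{3/2}$. The identity

$$
(\lambda_0+\kappa^2/2)\,(u_*,u)=\big(u_*,(\mathcal L+\kappa^2/2)u\big)
$$

then gives $\lambda_0=-\kappa^2/2+O(\varepsilon)$, which is Eq. (6.3).
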